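\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmarginratio=1:1,hscale=0.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A dual obstacle problem for a thin film equation]{A dual obstacle problem and its application to a thin film equation on a vicinal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourth-order degenerate parabolic equation, obstacle problem, maximal monotone operator, Radon measure, global strong solution}

\begin{abstract}
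We study the periodic problem
\[
w_t=[(w_{hh}+c_0)^{-3}]_{hh},\qquad w(0)=w^0,
\]
a model of step flow on a crystal surface. Gao, Liu, Lu and Xu proved that it has a global strong solution, in which $w_{hh}$ is a measure and only its absolutely continuous part enters the equation. We give a short proof of their theorem. One minimization over the nonnegative functions in $H^2$ replaces both the lower semicontinuity analysis of the energy and the truncation argument that identifies its sub-differential. The singular part of $w_{hh}$ appears as the Lagrange multiplier of the sign constraint. The proof also describes the admissible initial data exactly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A vicinal crystal surface is a staircase of atomic steps, which move by exchanging atoms with the neighbouring terraces \cite{BCF}. Suppose that the staircase is monotone and that attachment and detachment are the slowest processes. In the continuum limit the slope $u$, as a function of the height $h$, then obeys
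\begin{equation}\label{ueq}
u_t=-u^2(u^3)_{hhhh};
\end{equation}
see \textsc{Ozdemir and Zangwill} \cite{OZ} and \textsc{Al Hajj Shehadeh, Kohn and Weare} \cite{AKW}. We work on the torus $\T=\mathbb R/\mathbb Z$. Formally $(1/u)_t=(u^3)_{hhhh}$, so $c_0=\int_\T u^{-1}\dd h>0$ is conserved. The substitution $w_{hh}+c_0=1/u$ leads to
\begin{equation}\label{maineq}
w_t=[(w_{hh}+c_0)^{-3}]_{hh},\qquad w(0)=w^0.
\end{equation}

Equation \eqref{ueq} degenerates where $u$ vanishes, and there $w_{hh}$ may carry a singular measure. \textsc{Gao, Liu, Lu and Xu} \cite{GLLX} constructed a global variational inequality solution of \eqref{maineq}. They then showed that it satisfies the equation almost everywhere once the singular part is discarded. Our purpose is to prove these results, under the same hypotheses, by a much shorter argument.

\subsection{Formal observations and abstract setup}
Fix $c_0>0$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\T)$. The finite signed measures on $\T$ are denoted by $\M$, and the nonnegative ones by $\M^+$. Set
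\[
U:=\Big\{v\in L^2(\T):\int_\T v\dd h=0\Big\},\qquad
\tV:=\{v\in U: v_{hh}\in\M\},\qquad \|v\|_{\tV}:=\|v_{hh}\|_{\M}.
\]
For $v\in\tV$ let $\mu_v:=v_{hh}+c_0$, and let $g_v\in L^1(\T)$ be the density of the absolutely continuous part of $\mu_v$. In the notation of \cite{GLLX}, $g_v=\eta+c_0$. Functions in $H^2(\T)$ are identified with their continuous representatives, and negative powers of $0$ are $+\infty$. The energy is
\begin{equation}\label{phi}
\phi:U\to[0,+\infty],\qquad
\phi(v):=\begin{cases}
\displaystyle\frac12\int_\T g_v^{-2}\dd h&\text{if }v\in\tV\text{ and }\mu_v\in\M^+,\\[2mm]
+\infty&\text{otherwise}.
\end{cases}
\end{equation}

\medskip
\noindent\textbf{Observation 1.}
The measure $\mu_v$ has total mass $c_0$. Hence
\begin{equation}\label{mass}
\phi(v)<+\infty\quad\Longrightarrow\quad \|v\|_{\tV}\le 2c_0\ \text{ and }\ g_v>0\text{ a.e.}
\end{equation}
In \cite{GLLX} the energy is $\phi+\psi$, where $\psi$ is $0$ on the ball $\{\|v\|_{\tV}\le C\}$ and $+\infty$ outside, with $C=2c_0+1$. By \eqref{mass}, $\phi+\psi=\phi$ for every $C\ge2c_0$, so we omit $\psi$.

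\medskip
\noindent\textbf{Observation 2.}
The arithmetic--geometric mean inequality for the three numbers $s^{-2}$, $ps$, $ps$ reads
\begin{equation}\label{amgm}
\tfrac32p^{2/3}\le \tfrac12s^{-2}+ps\qquad(p\ge0,\ s>0),
\end{equation}
with equality when $p=s^{-3}$. Thus the variable dual to $w_{hh}+c_0=1/u$ is $p=u^3$.

\medskip
\noindent\textbf{Observation 3.}
A backward Euler step of unit length from $f\in U$ minimizes $\frac12\|w-f\|^2+\phi(w)$. Write $\phi$ as a supremum over $p$ by means of \eqref{amgm}, and formally exchange the infimum and the supremum. This gives $w=f+p_{hh}$, where $p$ minimizes
\begin{equation}\label{J}
J(p):=\frac12\|f+p_{hh}\|^2+\int_\T\Big(c_0p-\frac32p^{2/3}\Big)\dd h
\qquad\text{on}\quad K:=\{p\in H^2(\T):p\ge0\}.
\end{equation}
This is an obstacle problem in a Hilbert space, and no measure occurs in it. The exchange only explains where $J$ comes from; it plays no part in the proofs.

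\medskip
The operator and the two notions of solution are those of \cite{GLLX}.

\begin{defn}\label{defB}
For $w\in U$ let
\[
Bw:=\{\xi\in U:\ \phi(v)\ge\phi(w)+\langle\xi,v-w\rangle\ \text{ for all }v\in U\},
\qquad D(B):=\{w:Bw\ne\emptyset\}.
\]
\end{defn}
Since $\phi=+\infty$ outside $\tV$, the set $Bw$ is also the part of the sub-differential on $\tV$ that lies in $U$.

\begin{defn}\label{defsol}
Let $T>0$, and let $w\in L^\infty(0,T;\tV)\cap C^0([0,T];U)$ satisfy $w_t\in L^\infty(0,T;U)$ and $w(0)=w^0$. (Measurability in $\tV$ is meant in the weak-$*$ sense.)
\begin{enumerate}[(i)]
\item $w$ is a \emph{variational inequality solution} of \eqref{maineq} if, for a.e.\ $t$,
\begin{equation}\label{vi}
\langle w_t,v-w\rangle+\phi(v)-\phi(w)\ge0\qquad\text{for all }v\in\tV.
\end{equation}
\item $w$ is a \emph{strong solution} of \eqref{maineq} if $(g_w^{-3})_{hh}\in L^\infty(0,T;U)$,
\begin{equation}\label{strong}
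w_t=(g_w^{-3})_{hh}\qquad\text{a.e.\ in }[0,T]\times\T,
\end{equation}
and $E(w(t))\le E(w^0)$, where $E(w):=\frac12\|(g_w^{-3})_{hh}\|^2$.
\end{enumerate}
\end{defn}

The main results are Theorems \ref{thmvi} and \ref{thmstrong} below. They contain Theorems 14 and 15 of \cite{GLLX}, whose numbering we take from the arXiv version.

\subsection{Overview of the method and related work}
We solve \eqref{J} by the direct method and vary the minimizer in two ways, by adding a nonnegative function and by scaling. This yields
\[
w_{hh}+c_0=p^{-1/3}+\nu,\qquad \nu\ge0,\qquad \int_\T p\dd\nu=0 .
\]
Inequality \eqref{amgm} then gives $-p_{hh}\in Bw$. So $I+B$ is onto, and monotonicity shows that $B$ has no other values. The maximality of $B$ and the formula for $B$ are thus obtained together.

In \cite{GLLX} these are two separate tasks. Maximality comes from the weak-$*$ lower semicontinuity of $\phi$, which is proved by truncating measures from above. The formula comes from truncating $w_{hh}$ from below, following \cite{FLL}, proving $g_w^{-3}\in L^1$, and passing to the limit in the variational inequality. None of these steps is needed here, and we never use the convexity or the lower semicontinuity of $\phi$. Apart from textbook real analysis, we quote only the generation theorem for maximal monotone operators, on which \cite{GLLX} relies as well.

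Weak solutions of \eqref{ueq} were constructed by regularization in \cite{GLL17}, and by a regularized implicit time discretization for the slope in \cite{LX}. The two-stage gradient flow approach was later applied to an exponential model \cite{GLL19} and to a model with elasticity \cite{GLW}. The paper \cite{GLL19} records a dual formula for its energy, but proves lower semicontinuity by truncation.

The general ideas that we use are known. That sub-gradients of a convex integral functional on a space of continuous or Sobolev functions are measures, with a singular part tied to the constraint, goes back to Rockafellar \cite{Roc} and Brezis \cite{Bre72}. Identifying a sub-differential through an explicit sub-operator and a range condition is standard for flows of total variation type. See \cite{GM} for a treatment by duality, and \cite{BCNO} for an Euler step that is dual to an obstacle problem. A defect measure on the zero set also appears in recent work on the quantum drift-diffusion equation \cite{MSS}. Our contribution is to apply these ideas to \eqref{maineq}, where the dual problem is simple enough to be handled by hand.

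Section \ref{sec2} determines $B$ and constructs the variational inequality solution. Section \ref{sec3} deduces that this solution is strong.

\subsection{Preliminaries}
A multivalued operator $A$ in a Hilbert space $H$ is \emph{monotone} if $\langle\xi-\tilde\xi,y-\tilde y\rangle\ge0$ whenever $\xi\in Ay$ and $\tilde\xi\in A\tilde y$. It is \emph{m-accretive}, or equivalently maximal monotone, if in addition $I+A$ is onto. We put $|Ay|_\star:=\inf\{\|\xi\|:\xi\in Ay\}$.

\begin{thm}[K\=omura \cite{Kom}; see {\cite[Th\'eor\`eme 3.1]{Bre73}}]\label{komura}
Let $A$ be m-accretive in $H$ and let $y^0\in D(A)$. There is a Lipschitz curve $y:[0,\infty)\to H$ with $y(0)=y^0$ such that $y(t)\in D(A)$ for all $t\geq0$ and $-y'(t)\in Ay(t)$ for a.e.\ $t$. The function $t\mapsto|Ay(t)|_\star$ is nonincreasing, and it equals $\|y'(t)\|$ for a.e.\ $t$.
\end{thm}

Taking $v=0$ in Definition \ref{defB} shows that $\phi$ is finite on $D(B)$. Adding the defining inequalities at two points then shows that $B$ is monotone. We shall also use the identity
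\begin{equation}\label{parts}
\int_\T q\dd\mu_v=\langle q_{hh},v\rangle+c_0\int_\T q\dd h\qquad(v\in\tV,\ q\in H^2(\T)).
\end{equation}
For smooth $q$ this is the definition of $\mu_v$. It extends by density, because $H^2(\T)\hookrightarrow C(\T)$.

\section{Existence of the variational inequality solution}\label{sec2}

\subsection{Potentials and the dual obstacle problem}

\begin{defn}\label{defpot}
A function $p\in K$ is a \emph{potential} of $w\in\tV$ if $p^{-1/3}\in L^1(\T)$ and
\begin{equation}\label{pot}
\mu_w=p^{-1/3}+\nu,\qquad \nu\in\M^+,\qquad\int_\T p\dd\nu=0.
\end{equation}
\end{defn}

In this situation $\nu$ is concentrated on $\{p=0\}$. That set is Lebesgue null, since $p^{-1/3}$ is integrable. So \eqref{pot} is the Lebesgue decomposition of $\mu_w$, and
\begin{equation}\label{conseq}
p=g_w^{-3}\ \text{ a.e.},\qquad \phi(w)=\frac12\int_\T p^{2/3}\dd h,\qquad \int_\T p\dd\mu_w=\int_\T p^{2/3}\dd h .
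\end{equation}
In particular, $w$ has at most one potential.

\begin{lem}\label{lemsub}
If $p$ is a potential of $w$, then $-p_{hh}\in Bw$.
\end{lem}

\begin{proof}
By periodicity $p_{hh}\in U$. Let $\phi(v)<+\infty$. Using in turn $\mu_v\ge g_v$ and $p\ge0$, then \eqref{amgm}, then \eqref{conseq}, we find
\[
\phi(v)+\int_\T p\dd\mu_v\ \ge\ \int_\T\Big(\frac12g_v^{-2}+pg_v\Big)\dd h\ \ge\ \frac32\int_\T p^{2/3}\dd h\ =\ \phi(w)+\int_\T p\dd\mu_w .
\]
By \eqref{parts}, this says $\phi(v)\ge\phi(w)+\langle-p_{hh},v-w\rangle$.
\end{proof}

\begin{lem}\label{lemdual}
For every $f\in U$ there is $p\in K$ such that $w:=f+p_{hh}$ lies in $\tV$ and has $p$ as its potential.
\end{lem}

\begin{proof}
\textbf{Step 1. Minimize $J$.}
By \eqref{amgm} with $s=c_0/2$, the functional \eqref{J} satisfies
\[
J(p)\ge\frac12\|f+p_{hh}\|^2+\frac{c_0}2\int_\T p\dd h-2c_0^{-2}\qquad(p\in K).
\]
Along a minimizing sequence, therefore, $\|p_{hh}\|$ and the mean of $p$ are bounded, so the sequence is bounded in $H^2(\T)$. A subsequence converges weakly in $H^2(\T)$ and uniformly to some $p\in K$. The first term of $J$ is weakly lower semicontinuous and the second converges, so $p$ is a minimizer. Put $w:=f+p_{hh}\in U$.

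\smallskip
\textbf{Step 2. Test with $p+\eps\zeta$.}
Let $0\le\zeta\in C^\infty(\T)$ and $\eps>0$. The inequality $J(p)\le J(p+\eps\zeta)$ reads
\[
\frac32\int_\T\frac{(p+\eps\zeta)^{2/3}-p^{2/3}}{\eps}\dd h\le\langle w,\zeta_{hh}\rangle+c_0\int_\T\zeta\dd h+\frac\eps2\|\zeta_{hh}\|^2 .
\]
The integrand on the left is nonnegative. Letting $\eps\downarrow0$, Fatou's lemma gives
\[
\int_\T p^{-1/3}\zeta\dd h\le\langle w,\zeta_{hh}\rangle+c_0\int_\T\zeta\dd h,
\]
where $\infty\cdot0=0$. The choice $\zeta=1$ shows that $p^{-1/3}\in L^1(\T)$. The inequality for general $\zeta$ now says that the distribution $\nu:=w_{hh}+c_0-p^{-1/3}$ is nonnegative. Hence $\nu\in\M^+$ and $w\in\tV$.

\smallskip
\textbf{Step 3. Test with $\lambda p$.}
The function $\lambda\mapsto J(\lambda p)$ is smooth on $(0,\infty)$ and minimal at $\lambda=1$. Differentiating there and using \eqref{parts}, we get
\[
0=\langle w,p_{hh}\rangle+c_0\int_\T p\dd h-\int_\T p^{2/3}\dd h
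=\int_\T p\dd\mu_w-\int_\T p\cdot p^{-1/3}\dd h=\int_\T p\dd\nu .\qedhere
\]
\end{proof}

\subsection{The m-accretive operator $B$}

\begin{prop}\label{propB}
The operator $B$ is m-accretive in $U$. Its domain consists exactly of the functions $w\in\tV$ that have a potential $p$, and for these
\[
Bw=\{-p_{hh}\}=\{-(g_w^{-3})_{hh}\}.
\]
\end{prop}

\begin{proof}
We know that $B$ is monotone, and Lemmas \ref{lemsub} and \ref{lemdual} show that $I+B$ is onto. By Lemma \ref{lemsub}, every function with a potential is in $D(B)$.

Conversely, let $\xi\in Bw$. Lemma \ref{lemdual} with $f=w+\xi$ gives $\tilde w$, with potential $p$, such that $\xi+p_{hh}=\tilde w-w$. Since $-p_{hh}\in B\tilde w$, monotonicity yields
\[
0\le\langle\xi+p_{hh},w-\tilde w\rangle=-\|w-\tilde w\|^2 .
\]
Thus $w=\tilde w$ and $\xi=-p_{hh}$. Finally, $p=g_w^{-3}$ by \eqref{conseq}.
\end{proof}

\subsection{The variational inequality solution}

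\begin{thm}\label{thmvi}
Let $T>0$ and $w^0\in D(B)$.
\begin{enumerate}[(i)]
\item There is exactly one $w\in W^{1,\infty}(0,T;U)$ with $w(0)=w^0$ and $-w_t(t)\in Bw(t)$ for a.e.\ $t$. It satisfies $\|w_t\|\le|Bw^0|_\star$ for a.e.\ $t$.
\item This $w$ is the unique variational inequality solution of \eqref{maineq}. For every $t\in[0,T]$ we have $w_{hh}(t)+c_0\in\M^+$ and $\|w(t)\|_{\tV}\le2c_0$. Moreover, $g_w>0$ a.e.\ in $[0,T]\times\T$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Existence and the bound follow from Proposition \ref{propB} and Theorem \ref{komura}. If $\tilde w$ is another solution, monotonicity gives $\frac{\mathrm d}{\mathrm dt}\|w-\tilde w\|^2\le0$ a.e., so $\tilde w=w$.

(ii) By Theorem \ref{komura}, $w(t)\in D(B)$, and hence $\phi(w(t))<+\infty$, for every $t$. So \eqref{phi} and \eqref{mass} give $\mu_{w(t)}\in\M^+$, $\|w(t)\|_{\tV}\le2c_0$ and $g_{w(t)}>0$ a.e.\ in $\T$. Being bounded in $\tV$ and continuous in $U$, the curve $w$ is weak-$*$ continuous in $\tV$. Inequality \eqref{vi} is a restatement of $-w_t\in Bw$, so $w$ is a variational inequality solution, and by (i) it is the only one.

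To pass to statements for a.e.\ $(t,h)$ by Fubini's theorem, we check that $g_w$ has a jointly measurable version. Let $\rho_n$ be standard mollifiers. The functions $\rho_n*\mu_{w(t)}=\rho_n''*w(t)+c_0$ are continuous in $(t,h)$. For each $t$ they converge a.e.\ in $\T$ to $g_{w(t)}$, by Lebesgue's differentiation theorem for measures. Their upper limit is the required version.
\end{proof}

\section{Existence of the strong solution}\label{sec3}

Since Proposition \ref{propB} gives $B$ explicitly, no further limiting argument is required.

\begin{thm}\label{thmstrong}
Let $T>0$ and $w^0\in D(B)$. The function $w$ of Theorem \ref{thmvi} is a strong solution of \eqref{maineq}. That is, $(g_w^{-3})_{hh}\in L^\infty(0,T;U)$,
\[
w_t=(g_w^{-3})_{hh}\quad\text{a.e.\ in }[0,T]\times\T,\qquad\text{and}\qquad E(w(t))\le E(w^0)\quad\text{for all }t\in[0,T].
\]
In addition, $E(w(t))$ is nonincreasing in $t$. For every $t$, the function $g_{w(t)}^{-3}$ belongs to $H^2(\T)$, and the singular part of $w_{hh}(t)$ is concentrated on its zero set.
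\end{thm}

\begin{proof}
For every $t$ we have $w(t)\in D(B)$. By Proposition \ref{propB}, $w(t)$ has the potential $g_{w(t)}^{-3}$, which proves the last assertion, and
\[
Bw(t)=\{-(g_{w(t)}^{-3})_{hh}\}.
\]
The inclusion $-w_t\in Bw$ therefore says that $(g_w^{-3})_{hh}=w_t$ in $U$ for a.e.\ $t$. Since $w_t\in L^\infty(0,T;U)$, we obtain $(g_w^{-3})_{hh}\in L^\infty(0,T;U)$ and \eqref{strong}. Finally, $E(w(t))=\frac12|Bw(t)|_\star^2$ is nonincreasing by Theorem \ref{komura}.
\end{proof}

\begin{rem}
Proposition \ref{propB} makes the hypothesis $w^0\in D(B)$ explicit. It holds if $w^0_{hh}+c_0=1/u_0$, where $u_0\ge0$, $u_0^3\in H^2(\T)$ and $\int_\T u_0^{-1}\dd h=c_0$. It also allows singular data. For example, take $p=a\sin^2(\pi h)$ with $a$ so large that $m:=c_0-\int_\T p^{-1/3}\dd h>0$. The function $w^0\in U$ with $w^0_{hh}+c_0=p^{-1/3}+m\delta_0$ has the potential $p$, and so belongs to $D(B)$.
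\end{rem}

\end{document}
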